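\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\stp}[1]{\smallskip\noindent{\it #1}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\title{Thermostats driven by one Brownian motion:\\ an ergodicity criterion for confining potentials.\\ Application to trapped particles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the analytic confining potentials for which the Nos\'e-Hoover-Langevin thermostat and stochastic velocity rescaling are ergodic. Collision singularities are allowed. Ergodicity fails exactly when the potential Poisson commutes with a homogeneous polynomial in the linear and angular momenta that takes both signs. Otherwise the law of the process converges to the Gibbs measure in total variation, from an open set of initial states of full measure. As an application, four or more Lennard-Jones or Coulomb particles in an analytic trap are thermalized if and only if the trap has no axis of rotational symmetry. In general symmetry is not the only obstruction: we construct a polynomial potential on $\R^{32}$ that has no continuous symmetry and for which neither thermostat is ergodic.
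\end{abstract}

\section{Introduction}

In this paper we ask when a confined mechanical system is brought to thermal equilibrium by a noise that can only change the length of its momentum vector. The system has an arbitrary number of degrees of freedom, and a single Brownian motion drives it. The Gibbs measure is invariant by construction, so the question is whether it is ergodic. We give a necessary and sufficient condition for analytic potentials.

The question comes from molecular dynamics, where canonical averages are computed as time averages along one trajectory. The deterministic Nos\'e-Hoover thermostat can fail to be ergodic, as Legoll, Luskin and Moeckel proved in \cite{LLM}. Adding an independent noise to every momentum restores ergodicity, even for singular potentials (see Herzog \cite{He}), but it disturbs the motion considerably. Two widely used schemes keep just one noise. In the Nos\'e-Hoover-Langevin thermostat \cite{SDC}, \cite{LNT} it acts on a friction coefficient shared by all particles. In the stochastic velocity rescaling of Bussi, Donadio and Parrinello \cite{BDP}, \cite{BP} it acts on the total kinetic energy. Leimkuhler, Noorizadeh and Theil \cite{LNT} proved ergodicity of the first scheme for harmonic potentials, under a non-resonance assumption. Theirs is the closest earlier result. For anharmonic confining potentials the use of both schemes has rested on numerical evidence, and we know of no published criterion.

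There is one evident obstruction. If the potential is invariant under a one-parameter group of rotations, the corresponding angular momentum is only ever multiplied by positive factors, so its sign is conserved. The same happens for any polynomial, homogeneous in the momenta, that Poisson commutes with the kinetic and the potential energy separately. We call such a polynomial a kinematic integral. Our main result, Theorem \ref{main}, says that kinematic integrals taking both signs are the only obstruction. It follows that one non-degenerate equilibrium with distinct normal mode frequencies is enough for ergodicity, however anharmonic the potential is. In dimension two or three, and for particles in a trap, the criterion reduces to the absence of continuous symmetry (Theorems \ref{low} and \ref{trap}). An example built on the octonions shows that this reduction is false in general (Theorem \ref{octo}). We do not obtain a rate of convergence.

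The weak H\"ormander condition cannot be expected everywhere for these equations. We therefore work on the open set where it holds, and use the analyticity of a determinant to see that this set has full measure, as is done in \cite{HLT} for a neuron model with one dimensional noise. If this set is non-empty and connected, ergodicity follows from the strong Feller property and the full support of the Gibbs measure, as in Hairer \cite{Ha}. The difficulty is to decide these two properties for a potential about which nothing explicit is known. We do not compute brackets of high order. We observe instead that a failure of either property produces a foliation or a hypersurface in the space of straight lines. We show that this object is algebraic, apart from one degenerate case which forces a symmetry, and we extract a kinematic integral from it. The classical algebraic and projective tools involved are credited where they are used.

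Section \ref{models} introduces the two models and states the criterion. Section \ref{dens} contains the probabilistic part of the proof and Section \ref{fail} the geometric part. Section \ref{appl} treats the applications and the counterexample. Non-explosion and invariance of the Gibbs measure are checked in the appendix.

\section{The two thermostats}\label{models}

Fix an integer $d\ge2$ and positive constants $\beta,\gamma,M$. Positions and momenta are written $q,p\in\R^d$. All masses equal one, which a linear change of variables always achieves. We make two assumptions on the potential $V:\Omega\to\R$.

\medskip
{\bf (H1)} $\Omega$ is the complement in $\R^d$ of a finite, possibly empty, union of affine subspaces of codimension at least three, and $V$ is real analytic on $\Omega$.

\medskip
{\bf (H2)} The sets $\{V\le c\}$ are compact subsets of $\Omega$, and $e^{-\beta V}$ is integrable.

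\medskip
Let $W$ be a one dimensional Brownian motion. The Nos\'e-Hoover-Langevin thermostat is the equation
\begin{equation}\label{nhl}
\begin{aligned}
dq&=p\,dt,\qquad dp=-\nabla V(q)\,dt-\xi p\,dt,\\
d\xi&=\frac1M\Big(|p|^2-\frac d\beta\Big)dt-\gamma\xi\,dt+\sqrt{\frac{2\gamma}{\beta M}}\,dW
\end{aligned}
\end{equation}
on $E=\Omega\times\R^d\times\R$, with energy $\cH=\frac12|p|^2+V(q)+\frac M2\xi^2$. Stochastic velocity rescaling, in the continuous form of \cite{BP}, is the equation
\begin{equation}\label{svr}
dq=p\,dt,\qquad dp=-\nabla V(q)\,dt+\gamma\Big(\frac{d-1}{\beta|p|^2}-1\Big)p\,dt+\sqrt{\frac{2\gamma}\beta}\,\frac p{|p|}\,dW
\end{equation}
on $E=\Omega\times(\R^d\setminus\{0\})$, with energy $\cH=\frac12|p|^2+V(q)$. In both models the It\^o and Stratonovich forms coincide. We write $\cL$ for the generator, $P_t$ for the semigroup, and $\mu$ for the probability measure on $E$ with density proportional to $e^{-\beta\cH}$.

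\begin{prop}\label{basic}
Under {\bf (H1)}--{\bf (H2)}, equations \eqref{nhl} and \eqref{svr} have unique strong solutions that stay in $E$ for all times, and $\mu$ is invariant.
\end{prop}

The proof is in the appendix. We say that $\mu$ is {\it ergodic} if $\mu(\Gamma)\in\{0,1\}$ whenever $P_t1_\Gamma=1_\Gamma$ holds $\mu$-a.e.\ for every $t$. Both models are built from the three vector fields
$$A=p\cdot\nabla_q,\qquad B=\nabla V(q)\cdot\nabla_p,\qquad Y=p\cdot\nabla_p$$
on $\Omega\times\R^d$. The Hamiltonian vector field is $A-B$, and the thermostat acts along $Y$.

\begin{defin}
A {\rm kinematic integral} of $V$ of degree $m$ is a real polynomial $F(q,p)$, homogeneous of degree $m$ in $p$, such that $AF=0$ and $BF=0$.
\end{defin}

The polynomials killed by $A$ are the Killing tensors of Euclidean space. They are the polynomials in the $p_i$ and the $q_ip_j-q_jp_i$ (see \cite{Th}). In particular their degree in $q$ is at most their degree in $p$. Integrals of degree zero are constant. Those of degree one are the functions $K(q)\cdot p$, where $K(q)=\Lambda q+c$ with $\Lambda$ skew-symmetric and $K\cdot\nabla V=0$. If such a field $K\neq0$ exists, we say that $V$ has a {\it continuous symmetry}.

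Let $\g$ be the Lie algebra generated by $A,B,Y$, and let $\g(z)$ be its evaluation at $z=(q,p)$. Set
$$\cO=\{z\in\Omega\times\R^d:\ \dim\g(z)=2d\},\qquad Z=(\Omega\times\R^d)\setminus\cO,$$
and let $E_0$ be the open set of states in $E$ whose component $(q,p)$ lies in $\cO$.

\begin{theo}\label{main}
Assume {\bf (H1)}--{\bf (H2)}. For each of the models \eqref{nhl} and \eqref{svr}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is ergodic.
\item[(b)] No kinematic integral of $V$ takes both positive and negative values.
\item[(c)] $\cO$ is non-empty and connected.
\end{enumerate}
When they hold, $\mu(E_0)=1$. Moreover, for every $x\in E_0$, the law $P_t(x,\cdot)$ is carried by $E_0$, has a smooth density there for $t>0$, and converges to $\mu$ in total variation as $t\to\infty$.
\end{theo}

Note that (b) involves neither the choice of model nor the constants $\beta,\gamma,M$. Exceptional initial states cannot be avoided. For instance, if $V$ is invariant under a reflection, a motion that starts tangentially to the mirror stays in it.

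\section{Densities and ergodicity for \eqref{nhl} and \eqref{svr}}\label{dens}

\subsection{The weak H\"ormander condition}

Write either equation as $dx=X_0\,dt+X_1\circ dW$. The weak H\"ormander condition holds at $x$ if $X_1$ and the brackets $[X_{i_1},[\dots,[X_{i_k},X_1]\dots]]$, with $i_j\in\{0,1\}$, span the tangent space at $x$.

\begin{prop}\label{horm}
The weak H\"ormander condition holds on $E_0$, and a solution started in $E_0$ almost surely never leaves $E_0$.
\end{prop}

We first describe $Z$. It is the common zero set of the determinants $\Delta=\det(T_1,\dots,T_{2d})$, where the $T_i$ range over $A,B,Y$ and their iterated brackets. Since $[Y,A]=A$ and $[Y,B]=-B$, each $\Delta$ is a homogeneous polynomial in $p$ with coefficients analytic in $q$. In particular $Z$ has measure zero as soon as $\cO\ne\emptyset$.

\begin{lem}\label{Zinv}
On every closed cube in $\Omega\times\R^d$ there is a finite vector $\mathbf\Delta$ of such determinants with $Z=\{\mathbf\Delta=0\}$ and $X\mathbf\Delta=\Lambda_X\mathbf\Delta$ for $X\in\{A,B,Y\}$, where the matrices $\Lambda_X$ are analytic. Consequently the flows of $A,B,Y$ preserve $Z$.
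\end{lem}

\pf{Lemma \ref{Zinv}} The identity
$$X\Delta=({\rm div}\,X)\,\Delta+\sum_i\det(T_1,\dots,[X,T_i],\dots,T_{2d})$$
shows that the ideal generated by the determinants is stable under $X$. The ring of functions analytic near a closed cube is Noetherian \cite{Fr}, so finitely many determinants generate this ideal. Along an integral curve of $X$, the vector $\mathbf\Delta$ then solves a linear differential equation. \fin

\pf{Proposition \ref{horm}} Let $\mathfrak m$ be the $C^\infty(E)$-module generated by the fields that appear in the H\"ormander condition. It is a Lie algebra, and it is stable under brackets with $X_0$. For \eqref{svr} it contains $Y$. For \eqref{nhl} it contains $\partial_\xi$ and $Y=-[\partial_\xi,X_0]-\gamma\partial_\xi$. In both cases $X_0-(A-B)\in\mathfrak m$, so $\mathfrak m$ is stable under brackets with $A-B$. It therefore contains $[Y,A-B]=A+B$ and $[Y,A+B]=A-B$. Hence $\g\subset\mathfrak m$, which gives the first assertion.

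Fix a cube and put $\rho=|\mathbf\Delta|^2$. By Lemma \ref{Zinv}, $|\cL\rho|+|X_1\rho|\le C\rho$ on each compact set of states above the cube. So $\log\rho$ has bounded It\^o coefficients while the solution stays in such a set, and it cannot reach $-\infty$ in finite time. The interiors of countably many of these compact sets cover $E$, and paths are continuous. This gives the second assertion. \fin

\subsection{Convergence to equilibrium}

\begin{prop}\label{conv}
If $\cO$ is non-empty and connected, then $\mu$ is ergodic and the last assertions of Theorem \ref{main} hold.
\end{prop}

\pf{Proposition \ref{conv}} The set $E_0$ has full measure. It is connected, since for \eqref{svr} we remove from $\cO$ only the submanifold $\{p=0\}$, of codimension $d\ge2$. By Proposition \ref{horm} the process is a conservative diffusion on the manifold $E_0$ that satisfies the weak H\"ormander condition everywhere. By H\"ormander's theorem \cite{Ho}, in the form given in \cite{IK}, it has transition densities that are jointly smooth on $E_0\times E_0$. Scheff\'e's lemma then shows that $P_t1_\Gamma$ is continuous on $E_0$ for every Borel set $\Gamma$ and every $t>0$.

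Suppose that $P_t1_\Gamma=1_\Gamma$ a.e.\ for one $t>0$. The continuous function $P_t1_\Gamma$ takes values in $\{0,1\}$ on a dense subset of the connected set $E_0$, so it is constant. Thus $\mu$ is ergodic for each single kernel $P_t$.

By the ergodic theorem, the chain with kernel $P_t$ visits any given set of positive measure from almost every starting point. Since $P_t(x,\cdot)\ll\mu$, it does so from every $x\in E_0$. All powers of $P_1$ are therefore $\mu$-irreducible, so $P_1$ is aperiodic. An irreducible aperiodic chain with invariant probability $\mu$ converges to $\mu$ in total variation from $\mu$-almost every point (\cite{Ti}, Theorem 1). Using $P_1(x,\cdot)\ll\mu$ once more, we get convergence from every $x\in E_0$. Finally, $\|P_t(x,\cdot)-\mu\|_{TV}$ is non-increasing in $t$. \fin

\section{The set where the brackets degenerate}\label{fail}

Condition (c) can fail in two ways: $Z$ may be the whole phase space, or it may contain a hypersurface. Each leads to a kinematic integral.

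\begin{prop}\label{every}
If $\cO=\emptyset$, then $V$ has a kinematic integral that takes both signs.
\end{prop}

The second statement will also be needed over $\C$ in Section \ref{appl}. We write $B_n=n(q)\cdot\nabla_p$ and consider two settings.

\smallskip
{\bf (R)} $\K=\R$, the pair $(\Omega,V)$ satisfies {\bf (H1)}, and $\mathcal N=\{\nabla V\}$.

{\bf (C)} $\K=\C$, $\Omega=\C^d$, and $\mathcal N$ is a finite set of polynomial vector fields on $\C^d$.

\begin{prop}\label{hyper}
Let $D\subset\Omega$ be a ball. Let $\Sigma\neq\emptyset$ be an analytic submanifold of codimension one of $D\times(\K^d\setminus\{0\})$, not necessarily closed, to which $A$, $Y$ and all $B_n$, $n\in\mathcal N$, are tangent. Suppose that $\Sigma$ lies in the zero set of a function $\Delta\not\equiv0$ that is analytic in $q\in D$ and is a homogeneous polynomial of degree $k\ge1$ in $p$.

Then there is a polynomial $F\ne0$ over $\K$, homogeneous in $p$ of degree between $1$ and $k$, that is killed by $A$ and by all $B_n$. In setting {\bf (R)}, $F$ can be chosen to take both signs.
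\end{prop}

Before proving these propositions we deduce the main result.

\pf{Theorem \ref{main}} Let $F$ be a kinematic integral of degree $m$. In both models $z_t=(q_t,p_t)$ satisfies $dz=(A-B)\,dt+Y\circ dS$ for a continuous real semimartingale $S$ with $S_0=0$. Hence $F(z_t)=e^{mS_t}F(z_0)$, and the open sets $\{F>0\}$ and $\{F<0\}$ are invariant. So (a) implies (b).

Assume (b). By Proposition \ref{every}, $Z$ is a proper analytic subset of the connected manifold $\Omega\times\R^d$. An analytic subset of codimension at least two does not separate. So if $\cO$ were disconnected, $Z$ would coincide near some point with a submanifold $\Sigma$ of codimension one. As $d<2d-1$, we could choose this point with $p\ne0$. By Lemma \ref{Zinv}, the fields $A,B,Y$ are tangent to $\Sigma$. Proposition \ref{hyper}, applied to $p_1$ times a non-zero determinant, would then contradict (b). So (b) implies (c). Proposition \ref{conv} gives the rest. \fin

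We shall use two algebraic facts. The first is Hurwitz's theorem: {\it a holomorphic function on a polydisc that is rational in each variable, when the others are fixed, is rational} (\cite{BM}, Chapter IX). The second is the following remark. It holds because $A$ lowers the degree in $q$ and $B_n$ lowers the degree in $p$.

\begin{lem}\label{div}
Let $X=A$, or $X=B_n$ with $n$ polynomial. If a polynomial $F$ divides $XF$, then $XF=0$. Hence, if $X$ kills a fraction in lowest terms, it kills its numerator and its denominator.
\end{lem}

\subsection{Degeneracy everywhere}

We show that the distribution $\g(z)$ is rational, replace $\nabla V$ by polynomial fields, and construct a rational invariant. The first step includes a short proof that first integrals of the free motion that are rational in $p$ are rational in $(q,p)$; compare Kruglikov \cite{Kr}. The last step is Rosenlicht's argument for rational invariants, which is extended to infinite dimensional groups in \cite{AFKKZ}, Theorem 1.13.

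\pf{Proposition \ref{every}} {\it Step 1.} Let $r<2d$ be the maximal dimension of $\g(z)$. On $\{p_1\ne0\}$, the fields
$$e_i=\partial_{q_i},\qquad e_{d+i}=\partial_{p_i}+\frac{q_1}{p_1}\,\partial_{q_i},\qquad 1\le i\le d,$$
form a frame and commute with $A$. Choose $r$ elements of $\g$ that are independent at some point, write them in this frame, and reduce their matrix to echelon form. We obtain a set $I$ of $r$ indices and fields
$$T_i=e_i+\sum_{j\notin I}f_{ij}\,e_j,\qquad i\in I,$$
that span $\g(z)$ on a dense open set. Each $f_{ij}$ is a quotient of polynomials in $p$ with coefficients analytic on $\Omega$. The bracket $[A,T_i]=\sum_{j\notin I}(Af_{ij})e_j$ lies in the span of these fields. Therefore $Af_{ij}=0$.

Let $f$ be one of the $f_{ij}$, and extend its coefficients to a small complex ball. Since $f(q+tp,p)=f(q,p)$, we have
$$f(x,y-x)=f(y,y-x)$$
as meromorphic functions of $x,y$ in this ball. The left side is rational in $y$ for fixed $x$, and the right side is rational in $x$ for fixed $y$. By Hurwitz's theorem, applied on a polydisc where the denominators do not vanish, $f$ is rational in $(q,p)$. So, on a dense open set, $\g(z)$ is the common kernel of finitely many one-forms $\theta_j$ with real polynomial coefficients.

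\stp{Step 2.} For $v\in\R^d$, consider the condition that all $\theta_j(q,p)$ kill the vector $v\cdot\nabla_p$ for all $p$. Collecting monomials in $p$ turns it into a linear system $R(q)v=0$, with a polynomial matrix $R$. Since $B\in\g$, we have $R\,\nabla V=0$. Let $n_1,\dots,n_k$ be polynomial vectors that form a basis of $\ker R$ over the field $\R(q)$. For $q$ in a dense open set, $\nabla V(q)$ is a linear combination of the $n_j(q)$. The fields $A,Y,B_{n_1},\dots,B_{n_k}$ are tangent, on a dense open set, to the involutive distribution $\g(z)$ of rank $r$.

\stp{Step 3.} Up to a change of time, the flows of these fields are the polynomial maps
\begin{equation}\label{maps}
(q,p)\mapsto(q+tp,p),\qquad (q,p)\mapsto(q,(1+t)p),\qquad (q,p)\mapsto(q,p+t\,n_j(q)).
\end{equation}
Let $\Phi_\ell(z,\mathbf t)$ be the composition obtained by running $\ell$ times through this list, with independent parameters. By Frobenius' theorem, for $z$ in some open set and small $\mathbf t$, the point $\Phi_\ell(z,\mathbf t)$ lies on the local leaf through $z$. So $\partial_{\mathbf t}\Phi_\ell$ has rank less than $2d$ there, and hence everywhere. By the Jacobian criterion, the $4d$ components of $(z,\Phi_\ell(z,\mathbf t))$ are algebraically dependent. Thus the prime ideal
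$$\mathfrak a_\ell=\{Q\in\R[z,z']:\ Q(z,\Phi_\ell(z,\mathbf t))\equiv0\}$$
is not zero. These ideals decrease with $\ell$. Chains of prime ideals in $\R[z,z']$ have bounded length, so the sequence is eventually equal to an ideal $\mathfrak a\ne0$.

Let $g$ be one of the maps \eqref{maps}, with a fixed parameter $t\neq-1$. Since $\Phi_\ell(gz,\mathbf t)$ is a specialization of $\Phi_{\ell+1}$, the ideal $\mathfrak a$ is stable under $Q\mapsto Q(gz,z')$. Choose a non-zero $Q=\sum_\alpha c_\alpha(z)z'^{\,\alpha}$ in $\mathfrak a$ with as few non-zero $c_\alpha$ as possible, and let $c$ be one of these coefficients. The element $c(gz)Q(z,z')-c(z)Q(gz,z')$ of $\mathfrak a$ has fewer terms, so it vanishes. Hence every ratio $c_\alpha/c$ is invariant under every $g$. These ratios are not all constant. Otherwise $Q=c(z)Q_0(z')$, and the relation $Q(z,z)=0$, obtained at $\mathbf t=0$, would give $Q=0$.

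Write a non-constant ratio in lowest terms as $f=F_1/F_2$. By Lemma \ref{div}, $F_1$ and $F_2$ are killed by $A$ and by the $B_{n_j}$, hence also by $B$. From $Yf=0$ we see that $F_i$ divides $YF_i$, and then that $YF_i=mF_i$ with the same constant $m$. So $F_1-\lambda F_2$ is a kinematic integral for every real $\lambda$. Choose a point where $F_2\ne0$ and $df\ne0$, and let $\lambda$ be the value of $f$ there. The integral changes sign at that point. \fin

\subsection{Degeneracy on a hypersurface}

A hypersurface tangent to $A$ and $Y$ is a family of straight lines of codimension one, classically called a line complex. The lines of the complex through a given point form a cone, and the function $\Delta$ makes these cones algebraic. This does not make the complex algebraic: think of the tangents to a transcendental plane curve. The proof therefore has two cases. The first relies on the classical fact that meromorphic functions near a projective line are rational. The second starts from Cayley's description of special complexes (see \cite{GKZ}, Chapter 4). We prove what we need of both.

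\pf{Proposition \ref{hyper}} The statement is invariant under affine changes of $q$, with the linear part acting on $p$ and $n$. We may also shrink $\Sigma$, and we always keep it connected. Write $q=(s,y)$, $p=(p_1,p')$ and $n=(n_1,n')$ in $\K\times\K^{d-1}$. We may assume that $\Sigma$ contains the point $q=0$, $p=(1,0)$.

The line through $q$ with direction $p$ is $\{y=a+sb\}$, where $b=p'/p_1$ and $a=y-sb$. In the coordinates $(s,p_1,a,b)$ we have $A=p_1\partial_s$ and $Y=p_1\partial_{p_1}$. So $\Sigma$ is locally given by an analytic equation $h(a,b)=0$ with $dh\ne0$. Let $S=\{h=0\}$, a manifold of lines of dimension $2d-3$. Denote by $h_a,h_b$ the partial gradients of $h$. Tangency of $B_n$ reads
\begin{equation}\label{tang}
(h_b-s\,h_a)\cdot\big(n'(q)-n_1(q)\,b\big)=0\quad\text{at }q=(s,a+sb),\quad (a,b)\in S,\ s\text{ small}.
\end{equation}
All dot products are bilinear. We use homogeneous coordinates $w=(w_0,w')$ on $\PP^d$, with $q=w'/w_0$, and we write $\bar L$ for the projective closure of a line $L$.

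\stp{Case 1: $h_a$ and $h_b$ are linearly independent at some line $L_0\in S$.}

Let $S_\C$ be a small connected neighborhood of $L_0$ in the complex zero set of $h$, on which they stay independent. Consider the connected complex manifold
$$\cU=\{(x,L):\ L\in S_\C,\ x\in\bar L\subset\PP^d(\C)\},\qquad \pi(x,L)=x .$$
The map $\pi$ is a submersion at every point. Indeed, at finite $s$, a displacement $\delta y=\delta a+s\,\delta b$ is achieved within $S_\C$ by solving $h_a\cdot\delta y+(h_b-sh_a)\cdot\delta b=0$ for $\delta b$, and $h_b-sh_a\ne0$. At $s=\infty$, any displacement $\delta b$ is achieved because $h_a\ne0$. The remaining direction is obtained by moving $x$ along $\bar L$.

For $u=(x,L)\in\cU$, let $\cI_j(u)$ be the space of forms of degree $j$ in $w$ that vanish on all lines of $S_\C$ passing through $x$ and close to $L$. Take a polydisc chart of $\cU$ in which $\pi$ is a coordinate projection. In this chart, by the identity theorem along the fibres, $\cI_j(u)$ depends only on $x$. It is the common kernel of a family of linear functionals that depend holomorphically on $x$. So $\dim\cI_j$ takes a generic value outside a set that is locally contained in a proper analytic subset. This value is the same in all charts, since $\cU$ is connected. We claim:

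\smallskip
$(*)$ {\it If a function $G(q,p)\not\equiv0$, analytic in $q$ and a homogeneous polynomial of degree $j$ in $p$, vanishes on $\Sigma$, then the generic dimension of $\cI_j$ is positive.}

\smallskip\noindent
Indeed, the form $w\mapsto G(q,w'-w_0q)$ is a non-zero element of $\cI_j(q,L)$ for $(q,L)$ in a non-empty open set of $\K$-points of $\cU$. When $\K=\R$, we use here that a holomorphic function vanishing on an open set of real points is zero. We apply this first in the fibres of $\pi$, and then in $\cU$.

Let $m$ be the least $j$ for which the generic dimension of $\cI_j$ is positive. Applying $(*)$ to $\Delta$ gives $1\le m\le k$. The lines through $x$ that define $\cI_j(u)$ form a connected analytic family of dimension $d-2$. They sweep out a set of codimension one in $\PP^d$. The ideal of this set is therefore prime of height at most one, hence principal. It follows that $\cI_m(u)$ is generically one dimensional. Divide the coefficients of its generator by a fixed one that is not identically zero. By Cramer's rule, the quotients are meromorphic functions on $\cU$ that locally depend only on $x$.

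Let $\varphi$ be one of these quotients. At each point $(x,L_0)$ it defines a meromorphic germ on $\PP^d$ at $x$, and these germs agree locally along the compact set $\bar L_0$. They therefore come from one meromorphic function on a connected neighborhood of $\bar L_0$ in $\PP^d$. Choose a finite point $x_0$, very close to $L_0$, at which this function is holomorphic. Choose affine coordinates whose $d$ axes are all nearly parallel to $L_0$. Every coordinate line through a point near $x_0$ lies in the neighborhood, together with its point at infinity. On such a line the function is meromorphic, hence rational. By Hurwitz's theorem, it is rational.

Clearing denominators, we obtain a polynomial $G(q,w)$ such that $G(q,\cdot)$ generates $\cI_m(q,L)$ for generic $(q,L)$ with $L$ near $L_0$. By minimality of $m$, it is not divisible by $w_0$. Thus $\tilde F(q,p)=G(q,(0,p))$ is a non-zero polynomial, homogeneous of degree $m$ in $p$, that vanishes on $\Sigma$. When $\K=\R$, we replace it by a non-zero real or imaginary part.

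The ideal of $\Sigma$ in $\K[q,p]$ is now known to be non-zero. It is prime of height one, because $\Sigma$ is a connected analytic manifold of codimension one. Let $F$ generate it. As a factor of $\tilde F$, the polynomial $F$ is homogeneous in $p$ of some degree $j\le m$. Since $AF$ vanishes on $\Sigma$, Lemma \ref{div} gives $AF=0$. As $F$ is not constant, this forces $j\ge1$. The function $B_nF$ vanishes on $\Sigma$ and has degree $j-1<m$ in $p$, so it is zero by $(*)$. Finally, some first derivative of $F$ is not divisible by $F$. Hence $dF\ne0$ at some point of $\Sigma$, and in setting {\bf (R)} the polynomial $F$ changes sign there.

\stp{Case 2: $h_a$ and $h_b$ are linearly dependent on all of $S$.}

After shrinking $S$, write $h_a=c_0\eta$ and $h_b=c_1\eta$, where $\eta\ne0$ and $(c_0,c_1)\ne0$ are analytic on $S$. To the line $L=(a,b)$ attach a point and a hyperplane,
$$x_L=\big[\,c_0(1,0,a)+c_1(0,1,b)\,\big]\in\bar L,\qquad \Pi_L=\{\eta\cdot(y-a-sb)=0\}\supset L .$$
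The pairs formed by a point of $\PP^d$ and a hyperplane through it make up a contact manifold of dimension $2d-1$. Its contact distribution consists of the motions in which the velocity of the point lies in the hyperplane. The map $L\mapsto(x_L,\Pi_L)$ is tangent to this distribution, because $\eta\cdot(c_0\,da+c_1\,db)=dh=0$ on $S$. So its rank is at most $d-1$.

Shrink $S$ so that this rank is constant. The fibres then have dimension at least $(2d-3)-(d-1)=d-2$. The fibre of $L$ consists of lines through $x_L$ in $\Pi_L$, and all such lines form a manifold of dimension $d-2$. Hence the fibre is open in this manifold, and its lines cover a neighborhood in $\Pi_L$ of every point of $L\setminus\{x_L\}$.

By \eqref{tang}, each $n\in\mathcal N$ is tangent to $\Pi_L$ along every line of the fibre, for small $s$. It is therefore tangent to $\Pi_L$ on a non-empty open subset of $\Pi_L\cap\Omega$. This last set is connected, by the codimension assumption in {\bf (H1)}. By analyticity, $n$ is tangent to $\Pi_L$ on all of $\Pi_L\cap\Omega$.

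The hyperplane $\Pi_L$ is not constant, since the lines in one hyperplane form a manifold of dimension $2d-4$. We thus obtain an analytic one-parameter family of affine functions $\phi_t$, spanning a space $\mathcal F$ of dimension $r\ge2$, such that
\begin{equation}\label{planes}
q\in\Omega,\quad \phi_t(q)=0\quad\Longrightarrow\quad n(q)\cdot\nabla\phi_t=0\quad\text{for all }n\in\mathcal N .
\end{equation}
Choose $t_1,\dots,t_{r-1}$ such that $(\phi_{t_1},\dots,\phi_{t_{r-1}},\dot\phi_{t_i})$ is a basis of $\mathcal F$ for each $i$, the dot denoting the derivative in $t$. This is possible because each of these $r-1$ determinants is a non-zero analytic function of $(t_1,\dots,t_{r-1})$. Indeed $\phi_t$ and $\dot\phi_t$ are independent for some $t$, and the $\phi_t$ span $\mathcal F$.

Let $\ell_0\ne0$ be a linear functional on $\mathcal F$ that kills all $\phi_{t_i}$. The function $t\mapsto\ell_0(\phi_t)$ has simple zeros at the $t_i$. By the implicit function theorem, the kernel of any functional close to $\ell_0$ is again spanned by members of the family. The multiples of the evaluations $\phi\mapsto\phi(q)$, $q\in\Omega$, are dense in the dual of $\mathcal F$. So for $q$ in a non-empty open subset of $\Omega$, the space $\{\phi\in\mathcal F:\phi(q)=0\}$ is spanned by members of the family. By \eqref{planes}, $n(q)\cdot\nabla\phi=0$ for every $\phi$ in this space.

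Take independent $\phi,\psi\in\mathcal F$ and apply this to $\phi(q)\psi-\psi(q)\phi$. The non-zero polynomial
$$F=p\cdot(\phi\nabla\psi-\psi\nabla\phi)$$
satisfies $B_nF=0$ on an open set, hence everywhere. Clearly $AF=0$. Being linear in $p$, it takes both signs in setting {\bf (R)}. \fin

\section{Application to molecular models}\label{appl}

A continuous symmetry gives an integral of degree one, which takes both signs. It therefore always prevents ergodicity. We now study the converse.

\subsection{Low dimension and non-degenerate equilibria}

\begin{theo}\label{low}
Assume {\bf (H1)}--{\bf (H2)} and one of the following.
\begin{enumerate}
\item[(i)] $d\in\{2,3\}$.
\item[(ii)] At some critical point, the Hessian of $V$ is invertible and its eigenvalues have multiplicity at most two.
\end{enumerate}
Then \eqref{nhl} and \eqref{svr} are ergodic if and only if $V$ has no continuous symmetry. If the eigenvalues in (ii) are simple, both are ergodic.
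\end{theo}

Part (i) follows from Theorem \ref{main} and the next lemma, which makes no assumption on signs.

\begin{lem}\label{three}
Let $d\in\{2,3\}$, and let $V$ be non-constant and satisfy {\bf (H1)}. If $V$ has a non-constant kinematic integral, then it has a continuous symmetry.
\end{lem}

\pf{Lemma \ref{three}} Let $F$ be such an integral. The condition $v\cdot\nabla_pF(q,\cdot)=0$ is a linear system in $v$ with polynomial coefficients in $q$. Let $\mathcal N$ be a polynomial basis of its solutions over $\R(q)$. For generic $q$, the non-zero vector $\nabla V(q)$ is a combination of the $n(q)$, $n\in\mathcal N$. So $\mathcal N$ is not empty.

For generic complex $q$, the form $F(q,\cdot)$ thus depends on at most two linear forms. Its zero set is a finite union of complex hyperplanes, which locally depend analytically on $q$. Near a suitable point, $\{F=0\}$ is therefore a submanifold $\{\ell(q)\cdot p=0\}$ with $\ell$ holomorphic. It is tangent to $A$, $Y$ and the $B_n$, since their flows preserve $\{F=0\}$. Proposition \ref{hyper}, in setting {\bf (C)} with $k=1$, gives a non-zero polynomial, linear in $p$, killed by $A$ and by the $B_n$. Its real and imaginary parts are kinematic integrals of degree one. \fin

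\pf{Theorem \ref{low}} It remains to treat (ii). Put the critical point at the origin. Let $\lambda_k$ be the distinct eigenvalues of the Hessian, and let $q^k,p^k$ be the components of $q,p$ in the corresponding eigenspaces. Set $A_k=p^k\cdot\nabla_{q^k}$, $B_k=q^k\cdot\nabla_{p^k}$ and $B_*=\sum\lambda_kB_k$.

Let $F\ne0$ be a kinematic integral of degree $m\ge1$, and let $F_*$ be its homogeneous part of lowest degree in $q$. Then $AF_*=B_*F_*=0$. The field $T=[A,B_*]$ satisfies $[T,A_k]=2\lambda_kA_k$ and $[T,B_k]=-2\lambda_kB_k$. Bracketing $A$ and $B_*$ repeatedly with $T$ and inverting a Vandermonde matrix, we find that every $A_k$ and every $B_k$ kills $F_*$. So $F_*$ is invariant under the action of $SL_2(\R)$ on each pair $(q^k,p^k)$.

For an eigenspace of dimension one, the invariants of this action are constant. For an eigenspace of dimension two, they are the polynomials in $J_k=\det(q^k,p^k)$. Hence $F_*=\Psi(J)$ is a polynomial in the $J_k$. Its degree in $q$ is then $m$, the largest possible, so $F=F_*$. If all eigenvalues are simple this is a contradiction, and Theorem \ref{main} gives ergodicity.

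Otherwise $0=BF=\sum_k(BJ_k)\,\partial_k\Psi(J)$. The functions $BJ_k$ depend only on $q$, and for generic $q$ the vector $J$ takes all values as $p$ varies. Fix a value where $c=\nabla\Psi\ne0$. Then $\sum c_kJ_k$ is a non-zero integral of degree one. So a potential without continuous symmetry has only constant integrals, and Theorem \ref{main} applies. \fin

Analyticity cannot be replaced by smoothness in Theorems \ref{main} and \ref{low}. Let $d\ge3$, and take a smooth $V$ equal to $|q|^2$ outside a closed ball $D$ that does not contain the origin. Near the center of $D$, let $V$ be a positive quadratic form with simple eigenvalues. The local argument above shows that all kinematic integrals are constant. However, the states for which $q$ and $p$ span a plane disjoint from $D$ form a non-empty open invariant set, and its complement has positive measure.

\subsection{Particles in a trap}

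Consider $N$ particles $x_1,\dots,x_N\in\R^3$ of unit mass, with
\begin{equation}\label{nbody}
V(q)=\sum_{i=1}^NU(x_i)+\sum_{i<j}w_{ij}(|x_i-x_j|),\qquad q=(x_1,\dots,x_N).
\end{equation}
We assume that the trap $U$ is analytic on $\R^3$, tends to $+\infty$ at infinity, and has $e^{-\beta U}$ integrable. Each $w_{ij}(r)$ is a non-constant polynomial in $1/r$ with positive leading coefficient. This includes the Lennard-Jones potential, the repulsive Coulomb potential and their sums. Collisions have codimension three, and {\bf (H1)}--{\bf (H2)} hold.

\begin{theo}\label{trap}
Let $N\ge4$. For the potential \eqref{nbody}, the thermostats \eqref{nhl} and \eqref{svr} are ergodic if and only if there is no axis such that $U$ is invariant under all rotations about it.
\end{theo}

For example, ions in a harmonic trap are thermalized exactly when the three trap frequencies are distinct. No information on the equilibria of the cluster is needed.

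\pf{Theorem \ref{trap}} Rotations that preserve $U$, applied to all particles, preserve $V$. Conversely, assume that there is no such axis. A one-parameter group of rigid motions that preserves $U$ has bounded orbits, so it consists of rotations about an axis. Hence $U$ has no continuous symmetry. Let $F\ne0$ be a kinematic integral of $V$ of degree $m\ge1$. We derive a contradiction.

\stp{Step 1.} Put $\rho_{ij}=|x_i-x_j|^2$. We show that $\nabla\rho_{ij}\cdot\nabla_pF=0$ for every pair. Fix a pair, drop its indices, and suppose that $G=\nabla\rho\cdot\nabla_pF$ is not zero. Write
$$\frac{w'(\sqrt\rho)}{2\sqrt\rho}=R_0(\rho)+\sqrt\rho\,R_1(\rho)$$
with Laurent polynomials $R_0,R_1$. Let $q^*$ be a configuration in which only this pair collides. Since $BF=0$, the function $G\,(R_0+\sqrt\rho\,R_1)$ extends analytically to a neighborhood of $(q^*,0)$.

The ring of analytic germs at that point is factorial, and $\rho$ is irreducible in it. So $\sqrt\rho$ is not a quotient of germs, which forces $R_1=0$. Then $R_0$ has a pole of order at least two, and $\rho^2$ divides the germ of $G$. Since $\rho$ is homogeneous in $q-q^*$, expansion into homogeneous parts shows that $\rho^2$ divides $G$ as a polynomial.

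Now substitute $q+tp$ for $q$. Differentiating $F(q+tp,p)=F(q,p)$ shows that $\nabla_pF$ becomes affine in $t$, and so does $\nabla\rho$. Thus $G$ has degree at most two in $t$, whereas $\rho^2$ has degree four. This is impossible, so $G=0$. The equation $BF=0$ now reduces to
\begin{equation}\label{ext}
\sum_i\nabla U(x_i)\cdot\nabla_{p_i}F=0 .
\end{equation}

\stp{Step 2.} Put $\bar x=\frac1N\sum x_i$, $\bar p=\sum p_i$ and $J=\sum(x_i-\bar x)\times p_i$. Consider configurations that affinely span $\R^3$. For these, a displacement that preserves all distances to first order is an infinitesimal rigid motion. Equivalently, the vectors $\nabla\rho_{ij}$ span the kernel of the surjective map $p\mapsto(\bar p,J)$. By Step 1, $F=\Psi(q,\bar p,J)$, where $\Psi$ is polynomial in $(\bar p,J)$ and rational in $q$.

Since $A\bar p=AJ=0$, we have $p\cdot\nabla_q\Psi(q,\bar p,J)=0$ for every $p$ with these values of $\bar p$ and $J$. Comparing $p$ with $p+\nabla\rho_{ij}$ gives $\nabla\rho_{ij}\cdot\nabla_q\Psi=0$. Describe $q$ by $\bar x$ and the $(N-1)\times3$ matrix of relative positions, using an orthonormal basis of $(1,\dots,1)^\perp\subset\R^N$. The fields $\nabla\rho_{ij}$ fix $\bar x$ and span the left multiplications by symmetric matrices. With their brackets, they give all left multiplications. The matrix of relative positions has rank three, so these fields span all directions in which $\bar x$ is fixed. Hence $\Psi$ depends on $q$ only through $\bar x$:
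$$F=\Psi(\bar x,\bar p,J)=\sum_\alpha F_\alpha(\bar x,\bar p)\,J^\alpha,\qquad \bar p\cdot\nabla_{\bar x}F_\alpha=0 .$$
The denominator of $F_\alpha$ depends only on $\bar x$, so it is constant by Lemma \ref{div}. Thus each $F_\alpha$ is a polynomial, homogeneous in $\bar p$.

\stp{Step 3.} Let $f=\sum\nabla U(x_i)$ and $\tau=\sum(x_i-\bar x)\times\nabla U(x_i)$. Equation \eqref{ext} becomes
$$f\cdot\nabla_{\bar p}\Psi+\tau\cdot\nabla_J\Psi=0 .$$
This holds for all $(\bar p,J)$ and, by continuity, for all $q\in\R^{3N}$. Taking every $x_i$ equal to $\bar x$ gives $\nabla U(\bar x)\cdot\nabla_{\bar p}F_\alpha=0$. So the $F_\alpha$ are kinematic integrals of $U$, and they are constant by Lemma \ref{three}.

Hence $\Psi$ is a non-constant polynomial in $J$ alone, and $\omega\cdot\tau\equiv0$ for some vector $\omega=\nabla\Psi(J)\ne0$. Take $x_1=x+\varepsilon y$, $x_2=x-\varepsilon y$ and $x_i=x$ for $i\ge3$. The term of order $\varepsilon^2$ gives
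$$(\omega\times y)\cdot\nabla^2U(x)\,y=0\qquad\text{for all }x,y\in\R^3 .$$
Choose $\omega$ as the third axis. Then all mixed second derivatives of $U$ vanish, and $\partial_1^2U=\partial_2^2U$. These two functions depend on different variables, so they are constant. It follows that $(-\partial_2U,\partial_1U,0)$ is an affine field with skew-symmetric linear part. It is orthogonal to $\nabla U$, and it is not zero because $U$ tends to infinity. This is a continuous symmetry of $U$, a contradiction. Theorem \ref{main} concludes the proof. \fin

\subsection{A non-ergodic potential without continuous symmetry}

\begin{theo}\label{octo}
There is a polynomial potential on $\R^{32}$, satisfying {\bf (H1)}--{\bf (H2)} for every $\beta$, that has no continuous symmetry and for which neither \eqref{nhl} nor \eqref{svr} is ergodic.
\end{theo}

So integrals of degree higher than one are needed in Theorem \ref{main}. The construction uses the known fact that the fibres of the octonionic Hopf map are equidistant but are not the orbits of a group of isometries. See \cite{Ra} for the general setting of Clifford systems.

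\pf{Theorem \ref{octo}} Identify $\R^{16}$ with pairs of octonions $q=(u,v)$, and let $o_1,\dots,o_8$ be an orthonormal basis of the octonions. The maps
$$C_0(u,v)=(u,-v),\qquad C_i(u,v)=(o_iv,\ \bar o_iu),\quad 1\le i\le8,$$
are symmetric and satisfy $C_iC_j+C_jC_i=2\delta_{ij}$. Hence the nine vectors $C_iq$ are orthogonal and have length $|q|$. Moreover,
\begin{equation}\label{hopf}
\sum_{i=0}^8(q\cdot C_iq)^2=(|u|^2-|v|^2)^2+4|u\bar v|^2=|q|^4 .
\end{equation}
This is equality in Bessel's inequality, so $q$ belongs to the span $\mathcal S_q$ of the $C_iq$. Set
$$G(q,p)=|q|^2|p|^2-\sum_{i=0}^8(p\cdot C_iq)^2=|q|^2\,{\rm dist}(p,\mathcal S_q)^2 .$$
This polynomial is not zero, since $9<16$. It is unchanged when a multiple of $C_iq$ or of $q$ is added to $p$. It is symmetric in $q$ and $p$, so it is also unchanged when a multiple of $p$ is added to $q$. That is, $AG=0$.

On $\R^{32}=\R^{16}\times\R^{16}$ define
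$$V(q,\tilde q)=\sum_{i=0}^8\Big[(q\cdot C_iq)^{2i+2}+(\tilde q\cdot C_i\tilde q)^{2i+20}\Big].$$
By \eqref{hopf}, $V\ge|q|^4+|\tilde q|^4-18$, so {\bf (H1)}--{\bf (H2)} hold. We have $\nabla_qV\in\mathcal S_q$ and $\nabla_{\tilde q}V\in\mathcal S_{\tilde q}$. Therefore $G(q,p)-G(\tilde q,\tilde p)$ is a kinematic integral. It takes both signs, so neither thermostat is ergodic.

Let $K$ be an affine field with skew-symmetric linear part $\Lambda$ and constant part $c$, such that $K\cdot\nabla V=0$. The eighteen terms of $V$ are homogeneous of distinct even degrees. So $\Lambda$ and $c$ separately annihilate each of the quadratic forms $q\cdot C_iq$ and $\tilde q\cdot C_i\tilde q$. This gives $c=0$, and shows that $\Lambda$ commutes with every $C_i\oplus0$ and $0\oplus C_i$. It then commutes with their squares, so it is block diagonal.

The real Clifford algebra on eight generators of square one is simple and has dimension $256$. Hence $C_1,\dots,C_8$ generate all $16\times16$ matrices. Each block of $\Lambda$ is therefore scalar and skew-symmetric, and $K=0$. \fin

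\section{Appendix}

\pf{Proposition \ref{basic}} The coefficients are smooth on $E$, so a unique strong solution exists until it leaves every compact subset of $E$. For \eqref{nhl} and \eqref{svr} respectively,
$$\cL\cH=-\frac d\beta\,\xi-\gamma M\xi^2+\frac\gamma\beta,\qquad \cL\cH=\gamma\Big(\frac d\beta-|p|^2\Big).$$
Both expressions are bounded above, and $\cH$ is bounded below. By Dynkin's formula, the probability that $\cH$ reaches the level $c$ before a fixed time is $O(1/c)$. In view of {\bf (H2)}, this settles non-explosion for \eqref{nhl}.

For \eqref{svr} we must also exclude that $r=|p|$ reaches zero. We have
$$dr=\Big(\frac{\gamma(d-1)}{\beta r}-\gamma r-\nabla V(q)\cdot\frac pr\Big)dt+\sqrt{\frac{2\gamma}\beta}\,dW .$$
While $\cH\le c$, the last two drift terms are bounded, and Girsanov's theorem removes them. What remains is a multiple of a Bessel process of dimension $d\ge2$, which does not hit zero.

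The field $A-B$ is divergence free and kills $\cH$. For \eqref{nhl}, the field $X=-\xi Y+M^{-1}(|p|^2-d/\beta)\partial_\xi$ satisfies ${\rm div}\,X=\beta X\cH$, and the rest of $\cL$ is an Ornstein-Uhlenbeck operator in $\xi$ that is symmetric for $\mu$. For \eqref{svr}, the rest of $\cL$ is the radial part of the Ornstein-Uhlenbeck operator in $p$, which is also symmetric for $\mu$. In both cases $\int\cL f\,d\mu=0$ for all $f\in C_c^\infty(E)$. By Echeverr\'\i a's theorem (\cite{EK}, Theorem 4.9.17), the martingale problem for $\cL$ has a stationary solution with marginal $\mu$. This martingale problem is well posed, so $\mu$ is invariant. \fin

\end{document}
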